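\documentclass[nofootinbib,prd]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bp}{\bar\phi}

\begin{document}

\title{Thin-shell black-bounce traversable wormholes with a dynamical bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability regions of thin-shell black-bounce wormholes were obtained by moving the shell through a bulk that is held static. We remove this assumption and treat the coupled spherical perturbations of the shell, the metric and the bulk matter. The masses, the bounce parameters, the throat radius and the surface equation of state are arbitrary. The bulk source is any hyperbolic first-derivative theory of one field without a mass gap, such as the usual phantom scalar with nonlinear electrodynamics. We prove that every shell which radiates has a growing mode, and we count these modes exactly. The shell has positive inertia while the bulk waves carry negative energy, so radiation amplifies the motion. Absence of growing modes is equivalent to the known condition $V''\geq0$, together with a fine-tuning that switches off the radiation and a second, independent inequality. For the usual source we make these conditions explicit, rule out several natural families whatever their tuning, and construct shells which satisfy all three. The old criterion is recovered when the phantom field is given a large mass.
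\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
\section{Introduction}
%=====================================================================

Traversable wormholes appeared as scalar-field solutions in the work of Ellis and Bronnikov~\cite{Ellis,Bronnikov73}, and became a subject of their own with Morris and Thorne~\cite{MT}. Visser then confined the exotic matter to a thin shell~\cite{Visser89}, and Poisson and Visser reduced the radial stability of that shell to the sign of the second derivative of a potential $V(R)$~\cite{PV}. Their bulk regions are empty, so Birkhoff's theorem keeps them static while the shell moves. The method was later extended to bulk regions containing matter, which exchange energy with the shell through a flux term~\cite{LC,GLV}, and it remains in use in this form~\cite{Decoupled}.

Lobo, Simpson and Visser~\cite{LSV} applied it to the black-bounce line element~\cite{SV}
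\begin{equation}
ds^2=-f\,dt^2+\frac{r^2\,dr^2}{f\,u^2}+r^2d\Omega^2,\qquad
f=1-\frac{2m}{r},\qquad u=\sqrt{r^2-a^2},
\label{SV}
\end{equation}
and found large regions of stability. In their analysis the bulk is static by assumption. We shall call this the \emph{frozen-bulk} treatment.

For $a\neq0$ there is no Birkhoff theorem to support it. The usual source of (\ref{SV}) is a phantom scalar with nonlinear electrodynamics~\cite{BW,Canate}, and the scalar has a propagating spherical mode. Such modes destabilize smooth wormholes~\cite{GGS,BKZ}, and Bronnikov, Ibadov and Kunz have recently found the smooth black bounces to be unstable~\cite{BIK}. This does not settle the thin-shell problem. The surgery removes the bounce, and we shall see that a region cut at $R_0>3m$ has no growing mode when the field is held fixed at its edge. The closest study of a shell and a bulk evolving together is that of Tangphati \emph{et al.}~\cite{Tangphati}, who found growing modes numerically for particular Einstein--scalar--Gauss--Bonnet wormholes. Nonspherical instabilities of shells in vacuum are treated in~\cite{Pitre}.

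Here we give a necessary and sufficient condition for spherical mode stability with a dynamical bulk. Let $n$ be the number of growing modes when the throat radius is held fixed. For every source in the gapless class defined below, a shell that radiates has exactly $n+1$ or $n+2$ growing modes, whatever the sign of $V''$. Only a fine-tuned, non-radiating shell can be stable, and it must obey a further inequality. The open stability regions of~\cite{LSV} therefore do not survive.

Three ideas are borrowed. Instability through the emission of waves whose energy has the opposite sign to that of the emitter is the mechanism of~\cite{Chandra,FS}; see~\cite{CMP} for a solvable model. Our count is an index formula of the type found in~\cite{CP}, and it uses an elementary case of the factorization in~\cite{DLLS}. The fact that a wall can move through a static scalar background only for special couplings is due to Chamblin and Reall~\cite{CR}.

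The formalism and the general criterion are developed in Section~\ref{S:formalism}. Section~\ref{S:applications} works out special cases, and Section~\ref{S:conclusion} contains our conclusions. We set $G=c_{\rm light}=1$.

%=====================================================================
\section{Thin-shell formalism}\label{S:formalism}
%=====================================================================

We describe the bulk matter in subsection~\ref{SS:bulk} and the junction conditions in subsections~\ref{SS:extrinsic} and~\ref{SS:Lanczos}. The frozen-bulk potential is recalled in subsection~\ref{SS:eom}. The coupled equations are linearized in subsection~\ref{SS:linear} and reduced to one function of frequency in subsection~\ref{SS:response}. Its zeros are counted in subsection~\ref{SS:master}.

\subsection{Bulk spacetimes}\label{SS:bulk}

Take two regions $r\geq R(\tau)$, labelled by $i=\pm$, with parameters $m_i\geq0$ and $a_i\geq0$. At least one $a_i$ is nonzero, and the static throat is at $R_0>\max(2m_\pm,a_\pm)$. We omit the label $i$ when one side is being discussed. The radius $r$ is a good coordinate on each side, so a general spherical metric near (\ref{SV}) is
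\begin{equation}
ds^2=-\alpha^2dt^2+\frac{dr^2}{b^2}+r^2d\Omega^2 .
\end{equation}
On the background $b=\sqrt f\,u/r$ and $\alpha=\sqrt{f(r)/f(R_0)}$. We have rescaled $t$ so that it is the proper time of the static shell.

On each side with $a\neq0$ the matter action, restricted to spherical symmetry, is taken to be
\begin{equation}
S=\frac1{8\pi}\int\!\sqrt{-g}\;\Lag(Y,\phi,r)\,d^4x,\qquad Y=(\nabla\phi)^2,
\label{action}
\end{equation}
with a static background $\phi=\bp(r)$. The function $\Lag$ may differ on the two sides. This class includes a scalar with any kinetic function coupled in any way to magnetic nonlinear electrodynamics, since the electromagnetic invariant is then a fixed function of $r$. It also includes anisotropic elastic media, with $\phi$ labelling the spherical layers. The \emph{standard source}~\cite{BW,BIK} is
\begin{equation}
\Lag=Y-\frac{4m}{5a^3}\cos^5\phi-\frac{6ma^2}{5r^5},\qquad
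\bp=\arctan\frac ua .
\label{standard}
\end{equation}
A side with $a=0$ is taken to be empty, and its field is omitted from all sums below.

In the $(t,r)$ plane $8\pi T_{ab}=-2\Lag_Y\partial_a\phi\,\partial_b\phi+\Lag g_{ab}$, where subscripts on $\Lag$ denote partial derivatives. Comparison with the stress-energy of (\ref{SV}) gives
\begin{equation}
\rho+p_r=-\frac{Y\Lag_Y}{4\pi}=-\frac{a^2f}{4\pi r^4}<0 .
\label{NEC}
\end{equation}
Thus the violation of the null energy condition forces $\Lag_Y>0$ and $\bp'\neq0$ for every source. We assume that the radial propagation speed $c$ is real,
\begin{equation}
c^2\equiv1+\frac{2Y\Lag_{YY}}{\Lag_Y}>0,
\end{equation}
since for $c^2<0$ the bulk evolution is already ill posed.

Define
\begin{equation}
q=r\,b\,\Lag_Y\phi',\qquad k=b\,\alpha'/\alpha ,
\end{equation}
where a prime is $\partial_r$. The $tr$ Einstein equation, the difference of the $tt$ and $rr$ equations, and the scalar equation are
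\begin{equation}
\partial_tb=q\,\partial_t\phi,\qquad
k=b'-q\phi',\qquad
(rq)'+\frac kb\,rq-\frac{r^2\Lag_\phi}{2b}=\frac{r^2\Lag_Y}{\alpha^2b}\,\partial_t^2\phi .
\label{field}
\end{equation}
We have dropped terms quadratic in time derivatives. For linear modes of nonzero frequency these equations are complete: the $t$ component of the Bianchi identity supplies the $tt$ equation, and its $r$ component supplies the angular one.

\subsection{Normal 4-vector and extrinsic curvature}\label{SS:extrinsic}

Let $U$ be the 4-velocity of the shell, and let $n_i$ be the unit normal pointing into side $i$. An overdot denotes $d/d\tau$. The angular extrinsic curvature is $\beta_i/R$, where
\begin{equation}
\beta_i=n_i\cdot\nabla r=\sqrt{b_i^2+\dot R^2}.
\end{equation}
The temporal component $\mathcal K_i$ is the acceleration of the shell along $n_i$, so that $\ddot R=U^aU^b\nabla_a\nabla_br+\mathcal K_i\beta_i$. In the $(t,r)$ plane the Einstein equations read
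\begin{equation}
\nabla_a\nabla_br=\frac{1-b^2}{2r}\,g_{ab}-4\pi r\,(T_{ab}-g_{ab}T^c{}_c),
\end{equation}
and hence
\begin{equation}
\mathcal K_i=\frac1{\beta_i}\left[\ddot R+\frac{1-b_i^2}{2R}+4\pi R\,T_{ab}n_i^an_i^b\right].
\end{equation}
For an observer at fixed $r$ this equals $k_i$. The velocity of the shell enters only at second order, so to first order
\begin{equation}
\beta_i=b_i,\qquad \mathcal K_i=k_i+\ddot R/b_i ,
\label{Klin}
\end{equation}
with the perturbed $b_i$ and $k_i$ evaluated on the shell.

\subsection{Lanczos equations and surface stress-energy}\label{SS:Lanczos}

The shell has action $-\int m_s\,d\tau$, where $m_s=4\pi R^2\sigma$. The surface density $\sigma(R,\phi_+,\phi_-)$ is an arbitrary smooth function, and the surface pressure is $\Pp=-\sigma-\frac12R\,\partial_R\sigma$. Write
\begin{equation}
w=-m_s/R=-4\pi R\sigma,\qquad w_R=\partial_Rw=4\pi(\sigma+2\Pp),\qquad w_i=\partial w/\partial\phi_i .
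\end{equation}
The Lanczos equations~\cite{Israel,LSV} become
\begin{equation}
\sum_i\beta_i=w,\qquad \sum_i\mathcal K_i=w_R .
\label{Lanczos}
\end{equation}
The bulk field has a junction condition as well. Varying $\phi_i$ leaves the boundary term $-R^2\Lag_Y\,n_i\cdot\nabla\phi_i\;\delta\phi_i$ from (\ref{action}), and $Rw_i\,\delta\phi_i$ from the shell. Therefore
\begin{equation}
R\,\Lag_Y\,n_i\cdot\nabla\phi_i=w_i .
\label{scalarjunction}
\end{equation}
To first order the left-hand side is $q_i$.

The boundary values of the fields need not be independent. A single continuous field has $\phi_+=\phi_-$, a field running monotonically through the throat has $\phi_++\phi_-=\text{const}$, and an impermeable wall fixes both values. We cover all such cases by allowing constraints $C_A(R,\phi_+,\phi_-)=0$ whose gradients with respect to the $\phi_i$ are linearly independent. They are imposed by replacing $w$ with $w+\sum_A\zeta_AC_A$ in (\ref{Lanczos}) and (\ref{scalarjunction}). We absorb the equilibrium values of the multipliers $\zeta_A$ into $w$. A static wormhole then satisfies
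\begin{equation}
w=\sum_ib_i,\qquad w_R=\sum_ik_i,\qquad w_i=q_i .
\label{static}
\end{equation}
These relations leave all second derivatives of $w$ free.

\subsection{Frozen-bulk equation of motion}\label{SS:eom}

Suppose for the moment that the bulk is static, so that $w$ takes the value $\bar w(R)=w(R,\bp_+(R),\bp_-(R))$. The first of equations (\ref{Lanczos}) gives $\frac12\dot R^2+V(R)=0$, where $\sum_i\sqrt{b_i^2-2V}=\bar w$. By (\ref{field}) and (\ref{static}) we have $V(R_0)=V'(R_0)=0$, and
\begin{equation}
I\,V''(R_0)=\sum_ib_i''-\bar w'',\qquad I\equiv\frac1{b_+}+\frac1{b_-}>0 .
\label{Vpp}
\end{equation}
Since $\bar w=-m_s/R$, the condition $V''\geq0$ is the master inequality of~\cite{LSV}. The flux term of that paper is
\begin{equation}
\Xi=-\frac1{4\pi R^2}\sum_i\frac{a_i^2}{u_i^2}\,\beta_i .
\end{equation}
Their second inequality comes from inserting $V''\geq0$ into $(4\pi R^2\Xi)''$, and so expresses the same condition in other variables.

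What the frozen-bulk treatment leaves out is (\ref{scalarjunction}). When that equation holds, (\ref{NEC}) shows that $\Xi=\sum_i\bp_i'\,\partial\sigma/\partial\phi_i$. The flux required by the geometry must therefore be supplied by the shell's coupling to the field. A general coupling does this at $R_0$ but not at neighbouring radii. With $D=\partial_R+\sum_i\bp_i'\,\partial/\partial\phi_i$, the mismatch is measured by
\begin{equation}
J_i=Dw_i-q_i'\qquad\text{at }R_0 .
\label{J}
\end{equation}

\subsection{Linearized equations of motion}\label{SS:linear}

Put $R=R_0+\xi$ and $\phi_i=\bp_i+\psi_i$, where $\psi_i$ is the perturbation at fixed $r$. We consider modes proportional to $e^{\gamma t}$ with $\gamma\neq0$. The first two equations of (\ref{field}) give
\begin{equation}
\delta b=q\psi,\qquad \delta k=q'\psi-\bp'\delta q .
\label{metricpert}
\end{equation}
Using $\delta Y=2b\bp'(b\psi'+\bp'\delta b)$ in the definition of $q$, we find
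\begin{equation}
\Pi\equiv\alpha r\,\delta q=\mathcal A\,(\psi'+s\psi),\qquad
\mathcal A=\alpha b\,r^2c^2\Lag_Y,\qquad
s=\frac{q\bp'}{b}+\nu,\qquad
\nu=\frac{\bp'\Lag_{Y\phi}}{c^2\Lag_Y}.
\label{Pi}
\end{equation}
Now linearize the last equation of (\ref{field}) and multiply by $\alpha$. Its first two terms contribute
\begin{equation}
\Pi'-\frac{q\bp'}b\,\Pi+\alpha\left(\frac{rqq'}b-\frac{rkq^2}{b^2}\right)\psi ,
\end{equation}
and its third term contributes
\begin{equation}
-\nu\Pi+\mathcal A\nu^2\psi-\alpha\left(\frac{r^2\Lag_{\phi\phi}}{2b}-\frac{r^2q\Lag_\phi}{2b^2}\right)\psi .
\end{equation}
Eliminating $\Lag_\phi$ with the background equation leaves
\begin{equation}
\mathcal B\,\partial_t^2\psi=\Pi'-s\Pi-\mathcal U\psi,\qquad
\mathcal B=\frac{r^2\Lag_Y}{\alpha b},\qquad
\mathcal U=\frac\alpha b\left[\frac{r^2\Lag_{\phi\phi}}2-(rq^2)'\right]-\mathcal A\nu^2 .
\label{wave}
\end{equation}
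Introduce $dx=dr/(\alpha bc)$ with $x(R_0)=0$, and $\Psi=\mathcal N\psi$ with $\mathcal N=r\sqrt{c\Lag_Y}$. Then
\begin{equation}
-\Psi_{xx}+\mathcal V\Psi=-z\Psi,\qquad z\equiv\gamma^2,\qquad
\mathcal V=\frac{\mathcal N_{xx}}{\mathcal N}+\frac{\mathcal U+\mathcal As^2-(\mathcal As)'}{\mathcal B}.
\label{Schr}
\end{equation}

We call the source \emph{gapless} if $x$ covers $[0,\infty)$, $\mathcal V$ is bounded, and $\int_0^\infty x|\mathcal V|\,dx<\infty$. The standard source has
\begin{equation}
\mathcal V=\alpha^2\left[\frac{a^2f\,(2r^2+u^2)}{r^4u^2}-\frac{2m(3u^2+a^2)}{r^5}\right],
\end{equation}
which agrees with~\cite{BIK}. This is $O(r^{-3})$, so the standard source is gapless. For a gapless source, the solutions at real frequency $\omega$ are asymptotic to combinations of $e^{\pm i\omega x}$, or of $1$ and $x$ when $\omega=0$~\cite{AW}. Hence
\begin{equation}
\text{equation (\ref{Schr}) has no nonzero square-integrable solution with } z\leq0 .
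\label{noL2}
\end{equation}

We turn to the shell, on which $\phi_i$ changes by $\psi_i+\bp_i'\xi$. The first Lanczos equation holds identically at first order, because
\begin{equation}
\sum_i(\delta b_i+b_i'\xi)=\sum_i\left[k_i\xi+q_i(\psi_i+\bp_i'\xi)\right]=\delta w .
\end{equation}
The scalar junction conditions and the constraints give
\begin{equation}
\delta q_i=J_i\xi+\sum_jw_{ij}\psi_j+\sum_A\delta\zeta_A\,\partial_iC_A,\qquad
\xi\,DC_A+\sum_i\psi_i\,\partial_iC_A=0 .
\label{bc}
\end{equation}
By (\ref{Klin}) and (\ref{metricpert}), the second Lanczos equation gives
\begin{equation}
I\ddot\xi+\sum_i\left(k_i'\xi+q_i'\psi_i-\bp_i'\delta q_i\right)
=\xi\,Dw_R+\sum_iw_{Ri}\psi_i+\sum_A\delta\zeta_A\,\partial_RC_A .
\label{shellraw}
\end{equation}
Differentiating $b'=k+q\bp'$ turns (\ref{Vpp}) into
\begin{equation}
IV''=\sum_i(k_i'-\bp_i'J_i)-Dw_R .
\label{Vpp2}
\end{equation}
Substituting (\ref{bc}) into (\ref{shellraw}) we therefore obtain
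\begin{equation}
I\,(\ddot\xi+V''\xi)=\sum_iJ_i\psi_i+\sum_A\delta\zeta_A\,DC_A .
\label{shell}
\end{equation}
The frozen-bulk oscillator has acquired a force, and the same $J_i$ act as sources for the waves in (\ref{bc}).

We call the shell \emph{non-radiating} if a displacement $\xi\neq0$ with $\psi_\pm\equiv0$ is compatible with (\ref{bc}). Explicitly, at $R_0$,
\begin{equation}
DC_A=0\ \text{ for all }A,\qquad
\sum_iJ_i\chi_i=0\ \text{ whenever }\sum_i\chi_i\,\partial_iC_A=0\text{ for all }A .
\label{nonrad}
\end{equation}
Without constraints this is just $J_i=0$. Any other shell is \emph{radiating}.

\subsection{Response of the bulk}\label{SS:response}

Let $\mathcal D$ be the space of configurations $X=(\xi,\Psi_+,\Psi_-)$ which obey the linearized constraints and have square-integrable $\Psi_i$ and $\partial_x\Psi_i$. Define the quadratic form
\begin{equation}
E(X,X)=\sum_i\int\left[\mathcal A(\psi_i'+s\psi_i)^2+\mathcal U\psi_i^2\right]dr
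+R_0\Big[\sum_{ij}w_{ij}\psi_i\psi_j+2\xi\sum_iJ_i\psi_i-IV''\xi^2\Big]_{R_0}.
\label{E}
\end{equation}
For compactly supported fields each integral equals $\int(\Psi_x^2+\mathcal V\Psi^2)\,dx$ plus a multiple of $\Psi(0)^2$. This defines $E$ on all of $\mathcal D$. One integration by parts shows that (\ref{wave}), (\ref{bc}) and (\ref{shell}) are together equivalent to
\begin{equation}
E(X,\tilde X)+z\left(\langle\Psi,\tilde\Psi\rangle-R_0I\,\xi\tilde\xi\right)=0
\qquad\text{for all }\tilde X\in\mathcal D,
\label{weak}
\end{equation}
where $\langle\Psi,\tilde\Psi\rangle=\sum_i\int\Psi_i\tilde\Psi_i\,dx$. The two kinetic terms have opposite signs. This follows from $\Lag_Y>0$ and $I>0$, and cannot be changed by any choice of $\sigma$.

A \emph{growing mode} is a nonzero solution of (\ref{weak}) with $\operatorname{Re}\gamma>0$, that is, with $z$ in $\Omega=\mathbb C\setminus(-\infty,0]$. Its field decays exponentially at both ends, and so do the perturbations (\ref{metricpert}). We call a wormhole \emph{mode stable} if it has no growing spherical mode.

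Restricting $E$ to $\xi=0$ defines a self-adjoint Schr\"odinger operator $H$, which is bounded below. It describes the bulk with the throat radius pinned. For a gapless source its spectrum consists of $[0,\infty)$ and a finite number $n$ of negative eigenvalues, counted with multiplicity~\cite{AW}.

Choose $z_*>0$ with $H+z_*>0$, and let $X_*=(1,\Psi_*)$ minimize $E+z_*\|\Psi\|^2$ among configurations with $\xi=1$. Denote the minimum by $R_0IZ_*$. The minimizer obeys $E(X_*,\tilde X)=-z_*\langle\Psi_*,\tilde\Psi\rangle$ whenever $\tilde\xi=0$. It follows that, for $-z$ outside the spectrum of $H$, the field driven by a unit displacement is
\begin{equation}
\Psi_z=\Psi_*+(z_*-z)(H+z)^{-1}\Psi_*=(H+z_*)(H+z)^{-1}\Psi_* .
\label{Psiz}
\end{equation}
The one remaining equation is (\ref{weak}) with $\tilde X=X_*$. It reads $R_0I(Z_*-z)+(z-z_*)\langle\Psi_z,\Psi_*\rangle=0$. By the spectral theorem this is
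\begin{equation}
F(z)\equiv z-Z(z)=0,\qquad
Z(z)=Z_*+\int\left(\frac1{\lambda+z_*}-\frac1{\lambda+z}\right)d\mu(\lambda).
\label{F}
\end{equation}
Here $d\mu$ is $(\lambda+z_*)^2/(R_0I)$ times the spectral measure of $H$ in the state $\Psi_*$. It is a positive measure, and
\begin{equation}
\|\Psi_z\|^2=R_0I\int\frac{d\mu}{|\lambda+z|^2},\qquad
\operatorname{Im}Z=\operatorname{Im}z\int\frac{d\mu}{|\lambda+z|^2}.
\label{ImZ}
\end{equation}
The measure vanishes exactly when $\Psi_*=0$, which is condition (\ref{nonrad}). In that case $Z\equiv-V''$.

To define multiplicities, insert the decaying solutions of (\ref{Schr}) into (\ref{bc}) and (\ref{shell}). This gives a finite linear system for the wave amplitudes, the $\delta\zeta_A$ and $\xi$. Let $N$ be the number of zeros of its determinant in $\Omega$. Eliminating all unknowns except $\xi$ shows that the determinant is a constant times $\Delta_0F$, where $\Delta_0$ is the determinant of the pinned problem. The latter has $n$ zeros in $\Omega$~\cite{AW}. Thus
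\begin{equation}
N=n+(\text{zeros of }F\text{ in }\Omega)-(\text{poles of }F\text{ in }\Omega).
\label{Ncount}
\end{equation}

\subsection{Master equation}\label{SS:master}

Assume that the source is gapless and that the shell radiates, so $\mu\neq0$. By (\ref{ImZ}), $Z$ maps the upper half-plane into itself. We first show that there is a point $z_0$ with $\operatorname{Im}z_0\geq0$ such that
\begin{equation}
Z(z_0)=z_0,\qquad \epsilon\equiv1-\int\frac{d\mu}{|\lambda+z_0|^2}\geq0 .
\label{z0}
\end{equation}
For real $z_0$ the value $Z(z_0)$ means the limit from above.

If $Z$ has a fixed point in the open half-plane, (\ref{ImZ}) gives (\ref{z0}) with $\epsilon=0$. Otherwise we use Wolff's theorem~\cite{Shapiro}. It states that a holomorphic self-map $Z$ of the upper half-plane without fixed points obeys one of two inequalities for all $z$: either $\operatorname{Im}Z\geq\operatorname{Im}z$, or
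\begin{equation}
\frac{\operatorname{Im}Z}{|Z-z_0|^2}\geq\frac{\operatorname{Im}z}{|z-z_0|^2}
\qquad\text{for some fixed real }z_0 .
\end{equation}
The first is impossible, because $\int d\mu/|\lambda+iv|^2\to0$ as $v\to\infty$. In the second put $z=z_0+iv$. Then $(\operatorname{Im}Z)^2\leq|Z-z_0|^2\leq v\operatorname{Im}Z$, so that $\operatorname{Im}Z\leq v$ and $|Z-z_0|\leq v$. Letting $v\to0$ and using monotone convergence in (\ref{ImZ}) gives (\ref{z0}).

Next we show that $z_0$ lies in $\Omega$. Suppose that $z_0$ is real. The integral in (\ref{z0}) is finite, so by dominated convergence in (\ref{Psiz}) the field $\Psi_{z_0+iv}$ converges in norm as $v\to0$. Its limit solves (\ref{Schr}) at $z_0$, and is nonzero because $\mu\neq0$. By (\ref{noL2}) this requires $z_0>0$. In all cases, then, $(1,\Psi_{z_0})$ is a growing mode, and it moves the throat.

It remains to count. From (\ref{F}) and (\ref{z0}),
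\begin{equation}
F(z)=(z-z_0)\left[1-\int\frac{d\mu}{(\lambda+z)(\lambda+z_0)}\right].
\end{equation}
Replacing the $1$ by $\epsilon+\int d\mu/|\lambda+z_0|^2$, and recalling that $\epsilon=0$ unless $z_0$ is real, we obtain
\begin{equation}
F(z)=(z-z_0)(z-\bar z_0)\,S(z),\qquad
S(z)=\frac{\epsilon}{z-z_0}+\int\frac{d\mu}{|\lambda+z_0|^2\,(\lambda+z)} .
\label{factor}
\end{equation}
The function $S$ is a superposition of simple real poles with positive weights. It has no nonreal zeros, and it has finitely many poles on $z>0$. It is strictly decreasing between these poles and positive beyond the last one. There is thus exactly one zero between consecutive poles. There is one more between $0$ and the first pole exactly when $S$ is positive for small $z>0$. If there are no poles, $S$ is positive for all $z>0$.

The number of zeros minus poles of $S$ in $\Omega$ is therefore $0$ or $-1$, according as $F$ is positive or negative for small $z>0$. The prefactor in (\ref{factor}) adds two zeros. For a non-radiating shell we simply have $F=z+V''$. With (\ref{Ncount}), this proves the following.

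\medskip\noindent
\textbf{Master criterion.} \emph{Consider a static thin-shell black-bounce wormhole with $a_\pm$ not both zero, a gapless source (\ref{action}) with $c^2>0$, and any shell of the kind described in subsection~\ref{SS:Lanczos}. The number of its growing spherical modes is}
\begin{equation}
N=\begin{cases}
n+2 & \text{radiating shell, with }F>0\text{ for small }z>0,\\
n+1 & \text{radiating shell, with }F<0\text{ for small }z>0,\\
n+1 & \text{non-radiating shell, with }V''<0,\\
n & \text{non-radiating shell, with }V''\geq0 .
\end{cases}
\label{master}
\end{equation}
\emph{In particular the wormhole is mode stable if and only if}
\begin{equation}
\text{(i) the shell is non-radiating},\qquad
\text{(ii) } V''(R_0)\geq0,\qquad
\text{(iii) } H\geq0 .
\label{three}
\end{equation}

\medskip
Only condition (ii) appears in~\cite{LSV}. Condition (i) is an equality, and an arbitrarily small change in the shell destroys it. For example, in the absence of constraints, add $\delta\cdot(R-R_0)(\phi_i-\bp_i(R))$ to $w$. This changes neither the equilibrium nor the potential $V(R)$, but it shifts $J_i$ by $\delta$.

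%=====================================================================
\section{Applications and Examples}\label{S:applications}
%=====================================================================

We now specialize to the standard source (\ref{standard}), for which
\begin{equation}
\bp'=\frac a{ru},\qquad q=\frac{a\sqrt f}{r}=b\cot\bp,\qquad k=\frac{mb}{r^2f}.
\label{bg}
\end{equation}
We first evaluate the static response of the bulk, and then consider particular choices of $a_\pm$, $m_\pm$ and $\sigma$. Quantities belonging to the shell are evaluated at $r=R_0$.

\subsection{Static response of the standard source}\label{SS:static}

Let $\Lambda(z)=-\delta q/\psi$ at $R_0$ for the decaying solution of (\ref{wave}). Green's identity gives $R_0\,d\Lambda/dz=\|\Psi\|^2/\psi(R_0)^2>0$ for $z>0$, away from poles. The usual high-frequency behaviour $\Psi_x/\Psi=-\gamma+O(1/\gamma)$ gives~\cite{AW}
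\begin{equation}
\Lambda=R_0\gamma+O(1)\qquad\text{as }|\gamma|\to\infty,\text{ uniformly in }\operatorname{Re}\gamma\geq0 .
\label{Lambdahigh}
\end{equation}

At $z=0$ put $\psi=y/u$, a variable also used in~\cite{BIK}. Then $\Pi=f(ry'-y)/\sqrt{f(R_0)}$, and (\ref{wave}) becomes
\begin{equation}
\left(\frac{r-2m}{u}\,y'\right)'+\frac{6m}{r^2u}\,y=0 .
\label{y}
\end{equation}
The limit $z\to0$ selects the solution with $y(\infty)=1$, and
\begin{equation}
\Lambda(0)=b\left(1-R_0\,\frac{y'}{y}\right).
\label{Lambda0}
\end{equation}
Infinity is a regular singular point of (\ref{y}), and the other singular points are $0$, $2m$ and $\pm a$. Hence $y=\sum_{j\geq0}c_jr^{-j}$ converges at every admissible throat radius. Here $c_0=1$, the $c_j$ with $j<0$ vanish, and
\begin{equation}
(j+1)(j+2)\,c_{j+1}=2m(j-1)(j+3)\,c_j+a^2(j-1)^2c_{j-1}-2ma^2(j^2-3j-1)\,c_{j-2}.
\end{equation}
The series begins $y=1-3m/r+ma^2/(4r^3)+\cdots$.

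Two bounds will be needed. First, suppose that $y$ has no zero on $[R_0,\infty)$. Integrating (\ref{y}) in from infinity gives $y'(R_0)\geq0$, with strict inequality if $m>0$.

Second, inserting $y_0=1-3m/r$ into the left-hand side of (\ref{y}) gives $-a^2(r-2m)y_0'/(ru^3)\leq0$. The Wronskian $(r-2m)(yy_0'-y'y_0)/u$ is therefore non-increasing while $y>0$. It vanishes at infinity, so it is non-negative. Thus $y/y_0$ is non-increasing for $r>3m$ as long as $y>0$. Continuing in from infinity we obtain $y\geq y_0>0$ on $r>3m$, and
\begin{equation}
0\leq R_0\,\frac{y'}y\leq\frac{3m}{R_0-3m}\qquad(R_0>3m).
\label{ybound}
\end{equation}
By Sturm's oscillation theorem, a region cut at $R_0>3m$ has no growing mode with $\psi(R_0)=0$. For such radii the instability is caused by the junction.

\subsection{Asymmetric bounce parameters: $a_+\neq a_-$}

Suppose that both $a_\pm$ are nonzero and that a single scalar is continuous across the shell, so that $\phi_+\mp\phi_-$ is constant. The slope $\bp'=a/(ru)$ is positive and strictly increasing in $a$. Hence $DC=\bp_+'\mp\bp_-'$ cannot vanish, and the shell radiates. \emph{Every such wormhole is unstable, for all masses, all radii and all surface densities $\sigma(R,\phi)$.}

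If instead the two fields are independent, stability requires the two tunings $J_+=J_-=0$.

\subsection{Equal bounce parameters: $a_\pm=a$}\label{SS:equal}

Take one continuous field $\phi_+=\phi_-=\phi$, allow $m_+\neq m_-$, and write $\ell=\ln|\sigma(R,\phi)|$. The frozen motion now respects the constraint. By (\ref{static}) and (\ref{bg}), equilibrium requires $\ell_\phi=\cot\bp$. Moreover $J_++J_-=w\,D(\ell_\phi-\cot\phi)$. Condition (i) is therefore
\begin{equation}
\ell_{R\phi}+\bp'\left(\ell_{\phi\phi}+\frac1{\sin^2\bp}\right)=0 .
\label{tune}
\end{equation}
Since $\ell_R=-2(1+\Pp/\sigma)/R$, it is natural to define
\begin{equation}
\kappa\equiv-\frac{\ell_{R\phi}}{\bp'}=\frac{2u}{a}\,\frac{\partial}{\partial\phi}\left(\frac{\Pp}{\sigma}\right).
\label{kappa}
\end{equation}
When (\ref{tune}) holds, $w_{\phi\phi}=w(\ell_{\phi\phi}+\cot^2\bp)=w(\kappa-1)$.

We can now evaluate condition (iii). If either $y_i$ has a zero beyond $R_0$, the oscillation theorem gives a negative direction of $H$. Otherwise the pinned growing modes are the positive zeros of $\Lambda_++\Lambda_-+w_{\phi\phi}$. This function increases to $+\infty$, so it has such a zero exactly when its limit at $z=0$ is negative. That limit is $-\infty$ if some $y_i(R_0)=0$, and otherwise follows from (\ref{Lambda0}). Hence, given (\ref{tune}), condition (iii) holds if and only if neither $y_\pm$ vanishes on $[R_0,\infty)$ and
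\begin{equation}
\kappa\geq\frac{R_0}{b_++b_-}\left(b_+\frac{y_+'}{y_+}+b_-\frac{y_-'}{y_-}\right).
\label{second}
\end{equation}
This is the second, independent, stability inequality.

Any product $\sigma=\sigma_1(R)\,\sigma_2(\phi)$ has $\kappa=0$, whereas the right-hand side of (\ref{second}) is positive if either mass is. \emph{For $m_++m_->0$ every shell of product form is therefore unstable, tuned or not.} This includes walls with a field-dependent tension, fluids with a dilatonic factor, and every linear equation of state $\Pp=\text{const}\times\sigma$.

The three conditions can nevertheless be met. Let $\bar\sigma(R)$ be any frozen-bulk model with an equilibrium at $R_0>3m_\pm$, and set
\begin{equation}
\sigma(R,\phi)=\bar\sigma(R)\,\frac{\sin\phi}{\sin\bp(R)}\,
\exp\left[\frac\kappa2\left(\phi-\bp(R)\right)^2\right],\qquad
\kappa\geq\max_i\frac{3m_i}{R_0-3m_i}.
\label{example}
\end{equation}
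Here $\ell_\phi=\cot\phi$ along the whole curve $\phi=\bp(R)$. Thus (\ref{tune}) holds, and the constant $\kappa$ agrees with (\ref{kappa}). Inequality (\ref{second}) follows from (\ref{ybound}). This shell is mode stable exactly when $V''\geq0$. It also satisfies the scalar junction condition $R\bp'(\beta_++\beta_-)=w\cot\bp$ at finite amplitude, as in~\cite{CR}.

\subsection{Mirror symmetry: $a_\pm=a$ and $m_\pm=m$}\label{SS:mirror}

Keep $\phi_+=\phi_-$, and assume a barotropic law $\Pp=\Pp(\sigma)$ with $\eta=d\Pp/d\sigma$. The function $\sigma(R_0,\phi)$ is still free, so (\ref{tune}) can always be arranged by adjusting its second derivative. If it is not arranged, the wormhole is unstable. Suppose that it is.

The equilibrium conditions give $\Pp/\sigma=-\frac12[1+m/(R_0f)]$. Together with $\partial_\phi(\Pp/\sigma)=(\eta-\Pp/\sigma)\,\ell_\phi$, this yields
\begin{equation}
\kappa=1+2\eta+\frac{m}{R_0f}.
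\label{kappabar}
\end{equation}
From $w_{RR}=4\pi(1+2\eta)\,\partial_R\sigma$ and (\ref{bg}) we find
\begin{equation}
bk'-\frac b2\,w_{RR}=\frac{u^2}{R_0^2}V_S''+\frac{ma^2}{R_0^5},\qquad
V_S''\equiv-\frac1{R_0^2}\left[(1+2\eta)\left(1-\frac{3m}{R_0}\right)+\frac{m}{R_0f}\left(2-\frac{3m}{R_0}\right)\right].
\label{VS}
\end{equation}
Here $V_S''$ is the Schwarzschild expression of~\cite{PV}. We also have $w_{R\phi}=2k\cot\bp-2b\kappa\bp'$. Equation (\ref{Vpp2}) then gives $V''=u^2V_S''/R_0^2+\kappa a^2f/R_0^4$, or
\begin{equation}
R_0^5V''=\kappa\left[a^2(2R_0-5m)-R_0^2(R_0-3m)\right]-\frac{mu^2}{f}.
\label{Vbar}
\end{equation}
The tuned shell is mode stable exactly when (\ref{Vbar}) is non-negative, $y$ has no zero on $[R_0,\infty)$, and $\kappa\geq R_0y'/y$.

For $m>0$ the last condition forces $\kappa>0$. Consequently \emph{every barotropic shell of this kind with}
\begin{equation}
R_0^2(R_0-3m)\geq a^2(2R_0-5m),\qquad m>0,
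\label{nogo}
\end{equation}
\emph{is unstable, however it is coupled to the field.} This includes all throats with $R_0\gg a,m$. There the frozen-bulk test accepts every sufficiently negative $\eta$.

For vanishing mass, $y\equiv1$, $\kappa=1+2\eta$ and $R_0^4V''=(1+2\eta)(2a^2-R_0^2)$. The frozen-bulk test gives two branches. The branch $\eta<-\frac12$, $R_0\geq\sqrt2\,a$ violates (\ref{second}). The branch $\eta>-\frac12$, $a<R_0\leq\sqrt2\,a$ is mode stable once tuned, and it contains the whole causal range $0\leq\eta\leq1$.

\subsection{Vanishing coupling: $\sigma=\sigma(R)$}\label{SS:uncoupled}

The simplest shell is a barotropic fluid that does not couple to the scalar, which runs monotonically through a mirror-symmetric throat. The constraint is $\phi_++\phi_-=\text{const}$. Since $DC=2\bp'\neq0$, \emph{this wormhole is unstable for every equation of state.}

The driven field is even, with $\psi=-\bp'\xi$ and $\delta q=\Lambda\bp'\xi$ on the shell. Substituting into (\ref{shellraw}), and using (\ref{VS}) with $-bq'\bp'=a^2(R_0-3m)/R_0^5$, we obtain
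\begin{equation}
F(z)=z+\omega_0^2+\frac{a^2f}{R_0^4}\left[1-\frac{\Lambda(z)}b\right],\qquad
\omega_0^2\equiv\frac{u^2}{R_0^2}V_S'' .
\label{Fexplicit}
\end{equation}
The pinned modes obey $\psi(R_0)=0$ in the even sector and $\Lambda=0$ in the odd sector. For $R_0\geq6m$, equations (\ref{Lambda0}) and (\ref{ybound}) give $\Lambda(0)\geq0$, so $n=0$. There are then exactly two growing modes if $\omega_0^2+a^2fy'/(R_0^3y)$ is positive, and exactly one if it is negative.

Stiffening the shell does not suppress the instability. By (\ref{Lambdahigh}), $F=\gamma^2-2\Gamma\gamma+\omega_0^2+O(1)$ for large $\gamma$ in the right half-plane, where
\begin{equation}
\Gamma=\frac{a^2\sqrt f}{2R_0^2\,u}=-\frac{2\pi R_0}{b}\,(\rho+p_r).
\label{Gamma}
\end{equation}
Apply Rouch\'e's theorem on discs of radius proportional to $1/\omega_0$ about $\Gamma\pm i\omega_0$. As $\omega_0\to\infty$ it gives the pair of modes
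\begin{equation}
\gamma=\Gamma\pm i\omega_0+O(1/\omega_0).
\end{equation}
The limiting growth rate is independent of the equation of state, and is fixed by the violation of the null energy condition next to the shell. For $R_0\gg a,m$ the corresponding $e$-folding time is approximately $2R_0^3/a^2$.

\subsection{Massive phantom field}\label{SS:massive}

Finally we show that the gapless hypothesis cannot be dropped. Add $M^2(\phi-\bp(r))^2$ to (\ref{standard}). This is a nonminimal coupling between the scalar and the magnetic field. It leaves the background unchanged, and adds $\alpha^2M^2\geq M^2$ to $\mathcal V$. The potential is still bounded, so $H$ and $Z$ are defined as before.

Assume that $DC_A=0$, as holds when there are no constraints and in subsection~\ref{SS:equal}. We impose no condition on the $J_i$. Then (\ref{E}) gives
\begin{equation}
Z(z)=-V''-\frac1{R_0I}\,\langle\mathcal J,(H+z)^{-1}\mathcal J\rangle ,
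\end{equation}
where $\mathcal J$ is the functional $\Psi\mapsto R_0\sum_iJ_i\psi_i(R_0)$. The inequality
\begin{equation}
|\Psi(0)|^2\leq2\|\Psi\|\,\|\Psi_x\|\leq\frac1M\left(\|\Psi_x\|^2+M^2\|\Psi\|^2\right)
\end{equation}
shows that for large $M$ the form of $H$ is at least $\frac12(\|\Psi_x\|^2+M^2\|\Psi\|^2)$. It also shows that $Z=-V''+O(1/M)$ uniformly for $|z|\leq M^2/4$.

Hence $Z$ has a real fixed point $z_0=-V''+O(1/M)$. Cauchy's estimate gives $Z'(z_0)=O(M^{-3})$, so (\ref{z0}) and the factorization (\ref{factor}) hold at this point. If $V''<0$, then $z_0>0$ is a growing mode. If $V''>0$, then $z_0<0$ and $H>0$, so $S$ has no zeros in $\Omega$ and there is no growing mode.

Thus \emph{for a given shell with $DC_A=0$ and $V''\neq0$, and for all sufficiently large $M$, mode stability is equivalent to $V''>0$.} The shell now oscillates below the mass gap and cannot emit waves.

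%=====================================================================
\section{Conclusion}\label{S:conclusion}
%=====================================================================

We have replaced the frozen-bulk stability test for thin-shell black-bounce wormholes by the criterion (\ref{three}) and the exact count (\ref{master}), both of which include the dynamics of the bulk. The flux term of~\cite{LSV} signals that the bulk has a degree of freedom of its own. Because the bulk violates the null energy condition, its waves drive the shell instead of damping it. For a gapless source, the frozen-bulk stability regions collapse to part of a fine-tuned set.

For the standard source the outcome is explicit. No tuning saves a continuous field with unequal bounce parameters, or a symmetric shell that does not couple to the field. For positive mass, none saves a shell of product form or a barotropic shell in the region (\ref{nogo}). On the other hand, the shells (\ref{example}) satisfy all three conditions whenever $V''\geq0$, and a heavy phantom field restores the criterion $V''>0$ without tuning.

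The proof of the master criterion used the geometry only through $\alpha,b>0$, the sign of $\rho+p_r$, and the gapless condition. It therefore applies to any static spherical thin-shell wormhole whose bulk has these properties and a source of the form (\ref{action}).

Our results are linear and spherical. A growing spherical mode is enough to establish linear instability, but we make no claim about nonspherical or nonlinear perturbations of the mode-stable examples. Sources with several propagating fields or with higher derivatives, and shells with dissipation or additional internal degrees of freedom, lie outside the class treated here.

\end{document}
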